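\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Suprema of L\'evy processes with light tails]
{A short proof of Braverman's theorem on suprema of L\'evy processes with light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process, Brownian component, supremum, Ottaviani's inequality}

\begin{abstract}
Suppose that a L\'evy process $X(t)$ has a Brownian component and that its L\'evy measure has a light right tail. We give a short elementary proof of Braverman's relation
$$
P\left(\sup_{0\le t\le 1}X(t)>u\right)\sim P(X(1)>u),\qquad u\to\infty .
$$
The proof needs no assumption on the negative jumps or on the small jumps of the process.
\end{abstract}

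\maketitle

\section{Introduction}

Let $X(t)$, $t\ge0$, be a L\'evy process with right-continuous paths and $X(0)=0$. Thus $E\exp(isX(t))=\exp(t\psi(s))$ with
\begin{equation}\label{LK}
\psi(s)=-ibs-\frac{\sigma^2s^2}{2}+\int_{-\infty}^{\infty}\left(e^{isx}-1-isx\mathbf 1(|x|\le1)\right)\rho(dx),
\end{equation}
where $b\in\mathbf R$, $\sigma\ge0$ and the L\'evy measure $\rho$ integrates $\min\{1,x^2\}$. The law of $X(1)$ is far more accessible than that of the supremum, so it is useful to know when
\begin{equation}\label{main}
\lim_{u\to\infty}\frac{P\left(\sup_{0\le t\le1}X(t)>u\right)}{P(X(1)>u)}=1 .
\end{equation}

For Brownian motion the ratio equals $2$. Willekens \cite{W} proved (\ref{main}) when $X(1)$ is long-tailed. Exponential tails were studied in \cite{B97} and \cite{AS1}, and superexponential ones in \cite{AS2}. Braverman \cite{B00} found compound Poisson processes with negative drift and light tails for which (\ref{main}) fails. He then proved \cite[Theorem 2.1]{B09} that (\ref{main}) does hold for light tails if $\sigma>0$ and $\rho((-\infty,0))<\infty$; see also \cite{B10}, where the jump part is assumed to have finite variation.

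Here we give a short proof of this theorem. The argument for long tails rests on Ottaviani's inequality: a path which exceeds $u$ is likely to end above $u-\delta$, if $\delta$ is large. For light tails even a fixed shift $\delta$ costs too much. Our observation is that if the inequality is applied \emph{conditionally on the large positive jumps}, then $\delta$ may tend to zero as the number of these jumps grows. Indeed, after a late passage over $u$ the path has no time to fall, and after an early one it is lifted by many further jumps. The Brownian component then absorbs the small shift.

Throughout, $B(t)$ is a standard Brownian motion and $\phi$ is the density of $B(1)$. For iid random variables $X_1,X_2,\dots$ we write $S_k=X_1+\dots+X_k$ and $S_0=0$.

\section{Results}

Following \cite{B00,B09}, the law of $X_1$ is said to have a \emph{light} right tail if either
\begin{equation}\label{light1}
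P(X_1>u)>0\ \text{ for all } u\quad\text{and}\quad\lim_{u\to\infty}\frac{P(X_1>u)}{P(S_2>u)}=0,
\end{equation}
or
\begin{equation}\label{light2}
X_1\text{ is bounded above}\quad\text{and}\quad P(X_1>0)>0 .
\end{equation}
Our only hypothesis on $\rho$ is that, for some $a>0$,
\begin{equation}\label{rho}
\la:=\rho((a,\infty))>0\quad\text{and the law }\ \la^{-1}\rho\big(\,\cdot\,\cap(a,\infty)\big)\ \text{ has a light right tail.}
\end{equation}
This is the law denoted by $F_\rho$ in \cite{B09}, where ``min'' in the defining formula should read ``max''.

\begin{theorem}\label{t:main}
If $\sigma>0$ and {\rm(\ref{rho})} is satisfied, then {\rm(\ref{main})} holds, whatever the value of $b$.
\end{theorem}

This is the main theorem of \cite{B09} with the hypothesis $\rho((-\infty,0))<\infty$ removed. The jump part may have infinite variation. Of the theory of L\'evy processes we use only the L\'evy--It\^o decomposition, the L\'evy--Khintchine formula and the strong Markov property.

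\section{Auxiliary statements}

In this section $Y(t)$ is an arbitrary L\'evy process with $\sigma=1$. Define the non-decreasing function
$$
g(x)=\inf_{0<t\le1}P\left(Y(t)>-x\sqrt t\right),\qquad x\ge0 .
$$
The first lemma follows from the familiar fact that $Y$ is approximately Brownian at small times (cf.\ \cite[Chapter I]{Be}).

\begin{lemma}\label{l:g}
We have $g(0)>0$, and $g(x)\to1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
For $|s|\ge1$ the integrand in (\ref{LK}) has modulus at most $2s^2\min\{1,x^2\}$, and for fixed $x$ it is $o(s^2)$. By dominated convergence, the exponent of $Y$ is equivalent to $-s^2/2$ as $|s|\to\infty$. Hence the law $\mu_t$ of $Y(t)/\sqrt t$ tends to the standard normal law $\mu_0$ as $t\to0$, and $t\mapsto\mu_t$ is weakly continuous on $[0,1]$. The family $\{\mu_t\}$ is therefore compact, hence tight, which gives $g(x)\to1$. The function $t\mapsto\mu_t((0,\infty))$ is lower semicontinuous, and it is positive because every $\mu_t$ has $\mu_0$ as a convolution factor. So its infimum over $[0,1]$ is positive.
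\end{proof}

The next lemma is Ottaviani's inequality for $Y$ plus a non-random increasing function.

\begin{lemma}\label{l:ott}
Let $z$ be a non-decreasing right-continuous function on $[0,1]$. Let $\delta>0$, $0<h\le1$ and $0\le x\le\min\{\delta/\sqrt h,\ z(1)-z(1-h)\}$. Then for all $u$
$$
P\left(\sup_{0\le t\le1}[Y(t)+z(t)]>u\right)\le\frac{P(Y(1)+z(1)>u-\delta)}{g(x)} .
$$
\end{lemma}

\begin{proof}
If $0<t\le h$, then $\delta\ge x\sqrt t$. If $h<t\le1$, then $z(1)-z(1-t)\ge x\ge x\sqrt t$. In both cases the process $W=Y+z$ satisfies
$$
P\big(W(1)-W(1-t)>-\delta\big)\ge P\left(Y(t)>-x\sqrt t\right)\ge g(x),
$$
and for $t=0$ the left side equals $1$. Let $T=\inf\{t\in[0,1]:W(t)>u\}$, with $\inf\emptyset=\infty$. The supremum exceeds $u$ exactly when $T\le1$, and then $W(T)\ge u$. By the strong Markov property of $Y$,
\[
P(W(1)>u-\delta)\ge P\big(T\le1,\ W(1)-W(T)>-\delta\big)\ge g(x)P(T\le1).\qedhere
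\]
\end{proof}

The last lemma bounds the cost of a small shift of the level.

\begin{lemma}\label{l:shift}
Let $q(u)=P(B(1)+V>u)$, where $V$ is any random variable independent of $B(1)$. If $0<\delta\le a/2$, then for all $u$
$$
q(u-\delta)\le e^{\sqrt\delta}\,q(u)+\exp\left(\frac{a^2}2-\frac a{2\sqrt\delta}\right)q(u-a).
$$
\end{lemma}

\begin{proof}
For $x\le1/\sqrt\delta$ use $\phi(x-\delta)\le e^{\delta x}\phi(x)$, and for $x>1/\sqrt\delta$ use $\phi(x-\delta)\le e^{a^2/2-(a-\delta)x}\phi(x-a)$. Thus for all $x$
$$
\phi(x-\delta)\le e^{\sqrt\delta}\,\phi(x)+\exp\left(\frac{a^2}2-\frac a{2\sqrt\delta}\right)\phi(x-a).
$$
Multiply by $P(V>u-x)$ and integrate over $x$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Dividing $X$ and $a$ by $\sigma$, we may take $\sigma=1$. Separate the jumps which exceed $a$:
$$
X(t)=Y(t)+Z(t),\qquad Z(t)=S_{N(t)} .
$$
Here $N$ is a Poisson process of rate $\la$, the variables $X_k>a$ have the law in (\ref{rho}), and $Y$ is a L\'evy process with $\sigma=1$ whose L\'evy measure is $\rho$ restricted to $(-\infty,a]$. All of these are independent. Put
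$$
p_k=e^{-\la}\frac{\la^k}{k!},\qquad q_k(u)=P(Y(1)+S_k>u),
$$
so that
\begin{equation}\label{series}
P(X(1)>u)=\sum_{k=0}^\infty p_kq_k(u).
\end{equation}

We prove two statements. First, there are finite constants $w_k$, not depending on $u$, such that
\begin{equation}\label{upper}
P\left(\sup_{0\le t\le1}X(t)>u\right)\le\sum_{k=0}^\infty w_kp_kq_k(u)\quad\text{for all }u,\qquad\text{and}\quad\lim_{k\to\infty}w_k=1 .
\end{equation}
Second, for every fixed $k\ge0$,
\begin{equation}\label{small}
\lim_{u\to\infty}\frac{q_k(u)}{P(X(1)>u)}=0 .
\end{equation}
These imply the theorem. Indeed, by (\ref{series})--(\ref{small}) the upper limit of the ratio in (\ref{main}) is at most $\sup_{k>m}w_k$ for every $m$, hence at most $1$, and the ratio is never less than $1$.

\subsection{Proof of (\ref{upper})}
Put
$$
\delta_k=\frac a2(k+1)^{-1/4},\qquad h_k=(k+1)^{-3/4},\qquad
\xi_k=\min\left\{\frac{\delta_k}{\sqrt{h_k}},\ a\big[N(1)-N(1-h_k)\big]\right\}.
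$$
Given $N(1)=k$, the variable $N(1)-N(1-h_k)$ is binomial with mean $kh_k\to\infty$. Also $\delta_k/\sqrt{h_k}\to\infty$. So under these conditional laws $\xi_k\to\infty$ in probability. By Lemma \ref{l:g} and bounded convergence, the numbers
$$
c_k=E\left[\frac1{g(\xi_k)}\ \Big|\ N(1)=k\right]
$$
are finite and tend to $1$.

Condition on $Z$ and apply Lemma \ref{l:ott} with $z=Z$. Since the jumps of $Z$ exceed $a$, we may take $\delta=\delta_k$, $h=h_k$ and $x=\xi_k$. On the event $\{N(1)=k\}$ this gives
$$
P\left(\sup_{0\le t\le1}X(t)>u\ \Big|\ Z\right)\le\frac{P(Y(1)+S_k>u-\delta_k\mid S_k)}{g(\xi_k)} .
$$
The numerator is a function of $S_k$, and the denominator is a function of the process $N$, which is independent of $S_k$. Therefore
\begin{equation}\label{cond}
P\left(\sup_{0\le t\le1}X(t)>u,\ N(1)=k\right)\le c_kp_kq_k(u-\delta_k).
\end{equation}

Lemma \ref{l:shift} applies to $q_k$, because $Y$ has a standard Brownian component. Moreover, $q_k(u-a)\le q_{k+1}(u)$ since $X_{k+1}>a$, and $p_k=(k+1)p_{k+1}/\la$. Hence
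$$
p_kq_k(u-\delta_k)\le e^{\sqrt{\delta_k}}p_kq_k(u)+\beta_kp_{k+1}q_{k+1}(u),\qquad
\beta_k=\frac{k+1}\la\exp\left(\frac{a^2}2-\frac a{2\sqrt{\delta_k}}\right).
$$
Here $\beta_k\to0$, as $1/\sqrt{\delta_k}$ grows like $k^{1/8}$. Substituting in (\ref{cond}) and summing over $k$, we obtain (\ref{upper}) with $w_0=c_0e^{\sqrt{\delta_0}}$ and $w_k=c_ke^{\sqrt{\delta_k}}+c_{k-1}\beta_{k-1}$ for $k\ge1$. \qed

\subsection{Proof of (\ref{small})}
\emph{Step 1.} We show that for every constant $K$
\begin{equation}\label{zero}
q_0(u-K)=o\big(P(X(1)>u)\big)\quad\text{as }u\to\infty ,
\end{equation}
which includes the case $k=0$. This is a classical estimate (cf.\ \cite[Section 26]{S}), and we include its proof. The jumps of $Y$ are bounded above, so for $s\ge0$ the L\'evy--Khintchine formula (see \cite[Theorem 25.17]{S}) gives, with constants $b_1$ and $C$,
$$
\log Ee^{sY(1)}=b_1s+\frac{s^2}2+\int_{|x|\le a}(e^{sx}-1-sx)\rho(dx)+\int_{x<-a}(e^{sx}-1)\rho(dx)\le Ce^{as}.
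$$
Indeed, the first integrand is at most $(x/a)^2e^{as}$ by its power series, and the second is non-positive. Markov's inequality with $s=a^{-1}\log u$ yields
$$
q_0(u-K)\le\exp\left(-a^{-1}u\log u+O(u)\right).
$$
Since $X_1>a$, there is $\alpha>a$ with $\theta=P(X_1>\alpha)>0$. For $n=\lceil u/\alpha\rceil$ we get, using $n!\le n^n$,
$$
P(X(1)>u)\ge P(Y(1)>0)\,p_n\theta^n\ge\exp\left(-\alpha^{-1}u\log u+O(u)\right).
$$
As $\alpha>a$, this proves (\ref{zero}).

\smallskip
\noindent\emph{Step 2.} Let $k\ge1$ and $\ep>0$. Under either (\ref{light1}) or (\ref{light2}) there is $K$ such that $P(X_1>x)\le\ep P(S_2>x)$ for $x\ge K$. Hence
\begin{equation}\label{two}
P\big(X_1>\max\{x,K\}\big)\le\ep P(S_2>x)\quad\text{for all real }x .
\end{equation}
Either $S_k\le kK$, or one of $X_1,\dots,X_k$ exceeds $K$. Using (\ref{two}) conditionally, with $x=u-Y(1)-S_{k-1}$, we obtain
$$
q_k(u)\le q_0(u-kK)+kP\big(Y(1)+S_k>u,\ X_k>K\big)\le q_0(u-kK)+k\ep\,q_{k+1}(u).
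$$
By (\ref{zero}) and (\ref{series}), the upper limit of the ratio in (\ref{small}) is at most $k\ep/p_{k+1}$. It remains to let $\ep\to0$. \qed

\section{Some comments}

\subsection{About the proof of Theorem \ref{t:main}}
Three ideas come from Braverman's work \cite{B00,B09}. They are the expansion in the number of jumps, the fact that each fixed term is negligible (cf.\ \cite[Lemma 3.3]{B09}), and the use of Gaussian decay to charge an error in one term to the next (cf.\ \cite[Proposition 4.2]{B09}). The first-passage argument in Lemma \ref{l:ott} is the standard one, as used for long tails in \cite{W}.

The saving comes from (\ref{cond}) and Lemma \ref{l:shift}. The proof in \cite{B09} reduces the problem to a finite L\'evy measure and cuts the path at its last jump. The first piece is handled by an estimate taken from \cite{B00}. For the second piece, the reflection principle leads to a difference of two probabilities, each of which must be estimated sharply in several ranges of $k$ and $S_k$ depending on $u$. Inequality (\ref{cond}) treats the whole path at once and is uniform in $u$. The drift, the negative jumps and the small jumps stay inside $Y$, so no reduction is needed.

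\subsection{About the assumptions}
Lightness of the tail enters only through (\ref{two}). Thus (\ref{upper}) holds for every L\'evy process with $\sigma>0$ and $\rho((a,\infty))>0$. For such a process, (\ref{main}) follows whenever $P(N(1)=k\mid X(1)>u)\to0$ as $u\to\infty$ for each $k$. The assumption $\sigma>0$ cannot be dropped, in view of the examples in \cite{B00}.

\end{document}
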